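\documentclass[reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.75truecm]{geometry}

\DeclareMathOperator{\dive}{div}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\def\eps{{\varepsilon}}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\A{\mathcal{A}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Principal eigenvalue, torsional rigidity and topology]{On optimal domains for principal eigenvalue and torsional rigidity under topological constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
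We study the supremum $\sigma_N$ of the P\'olya functional $\lambda(\O)T(\O)/|\O|$ over planar open sets with at most $N$ holes. Here $\lambda(\O)$ is the first Dirichlet eigenvalue and $T(\O)$ is the torsional rigidity. The functional has no maximiser among convex sets, and none among all open sets. We prove that $\sigma_N$ is attained if and only if $N\ge2$, and that $\pi^2/12=\sigma_0=\sigma_1<\sigma_2<\sigma_3<\dots<1$. The main tool is an inequality between $\lambda(\O)$, $T(\O)$, $|\O|$ and $N$, whose topological term has the optimal order. We also show that in dimension $d\ge3$ the supremum over star-shaped sets is $1$. This answers questions of van den Berg, Buttazzo and Pratelli.
\end{abstract}

\maketitle

\section{Introduction\label{sintro}}

This paper is about the maximisation of the P\'olya functional
\[
F_1(\O)=\frac{\lambda(\O)T(\O)}{|\O|}
\]
when the topology of $\O$ is restricted. The set $\O\subset\R^d$ is open with $0<|\O|<\infty$. We write $\lambda(\O)$ for its first Dirichlet eigenvalue, and $T(\O)=\int_\O w_\O\,dx$ for its torsional rigidity, where $w_\O\in H^1_0(\O)$ solves $-\Delta w_\O=1$. The functional belongs to the scale invariant family
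\[
F_q(\O)=\frac{\lambda(\O)T^q(\O)}{|\O|^{(dq+2q-2)/d}}\,,\qquad q>0\,,
\]
studied by van den Berg, Buttazzo and Pratelli in~\cite{bbp}.

Two extreme cases are understood. Among all open sets P\'olya's inequality $F_1<1$ holds (see~\cite{ps51}), and for $d\ge2$ the constant is sharp by~\cite{bfnt}. It is approached by sets with more and more small holes. Among convex sets the supremum was conjectured in~\cite{bfnt,bbp} to be $\pi^2/12$. After the case of triangles and rectangles~\cite{bm}, this was proved by Deng~\cite{deng} for $d=2$, and by Colbrook and by Zhang and Zhou in every dimension (see~\cite{zz}). In neither case is there an optimal domain.

Problem~4 of~\cite{bbp} asks what happens in between: for simply connected planar sets, for planar sets with a bounded number of holes, and for star-shaped sets in any dimension. In particular, it asks whether the supremum differs from the two extreme values.

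Let $\SS^2=\R^2\cup\{\infty\}$. A \emph{hole} of an open set $\O\subset\R^2$ is a connected component of $\SS^2\setminus\O$ which does not contain $\infty$. For $N\ge0$ we put
\begin{gather*}
\A_N=\big\{\O\hbox{ open in }\R^2\ :\ 0<|\O|<\infty,\ \O\hbox{ has at most $N$ holes}\big\}\,,\\
\sigma_N=\sup\big\{F_1(\O)\ :\ \O\in\A_N\big\}\,.
\end{gather*}
The sets in $\A_N$ need not be bounded, connected or regular. Our main result says that optimal domains appear as soon as two holes are allowed.

\begin{theo}\label{main}
The supremum $\sigma_N$ is attained if and only if $N\ge2$. In that case every maximiser is connected and has exactly $N$ holes, none of which is a point. Moreover
\[
\frac{\pi^2}{12}=\sigma_0=\sigma_1<\sigma_2<\sigma_3<\dots<1\,,\qquad\lim_{N\to\infty}\sigma_N=1\,.
\]
If $q>1$, then $F_q$ has a maximiser in $\A_N$ for every $N\ge0$.
\end{theo}

The obstacle to existence is that $\lambda(\O)|\O|$ may diverge along a maximising sequence, as it does in both extreme cases. The following estimate shows that, for a fixed number of holes, no such sequence can do better than long rectangles in the limit.

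\begin{theo}\label{euler}
Let $b=\pi^3(\pi^2-8)/48=1.2076\dots$
\begin{itemize}
\item[(i)] For every $N\ge0$ and every $\O\in\A_N$,
\be\label{ineq}
F_1(\O)\le\frac{\pi^2}{12}+\frac{b\,(N-1)}{\lambda(\O)|\O|}\,.
\ee
\item[(ii)] There is an absolute constant $g>0$ such that, for every $N\ge2$, there are sets $\O\in\A_N$ with $\lambda(\O)|\O|$ arbitrarily large and
\[
F_1(\O)\ge\frac{\pi^2}{12}+\frac{g\,(N-1)}{\lambda(\O)|\O|}\,.
\]
\end{itemize}
\end{theo}

For $N=0$, inequality~\eqref{ineq} contains the planar upper bound of~\cite{deng}, with an explicit remainder and without convexity. For star-shaped sets the answer depends on the dimension.

\begin{theo}\label{star}
The supremum of $F_1$ over bounded, open, star-shaped subsets of $\R^d$ is $\pi^2/12$ if $d=2$, and is $1$ if $d\ge3$.
\end{theo}

The closest earlier argument is that of~\cite{zz}. It rests on integral identities involving the curvature of the level sets of $w_\O$, and convexity gives this curvature a sign. In our setting there is no sign. We work with the level lines of the first eigenfunction $u$, and cancel the main term linear in their curvature against the Jacobian of $-\nabla u/u$. The weighted integral of this Jacobian depends only on the Euler characteristic. Comparisons of $w_\O$ and $u$ with their one-dimensional profiles go back to Payne~\cite{payne}, and a winding identity for a related quotient is used for the Dirac operator in~\cite{aq}.

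Section~\ref{spreli} collects some tools. The two parts of Theorem~\ref{euler} are proved in Sections~\ref{sfinite} and~\ref{sthin}, Theorem~\ref{main} in Section~\ref{sopt}, and Theorem~\ref{star} in Section~\ref{sstar}.

\section{Preliminaries\label{spreli}}

Functions in $H^1_0(\O)$ are extended by zero, and $B_r$ is the ball of radius $r$ centred at the origin. We will bound the torsional rigidity from below through
\be\label{vart}
T(\O)=\max\Big\{\int_\O\big(2v-|\nabla v|^2\big)\,dx\ :\ v\in H^1_0(\O)\Big\}\,.
\ee
Let $w=w_\O$, and let $\zeta$ be bounded and Lipschitz. Testing the equation of $w$ with $\zeta^2w$ gives
\be\label{cut}
\int_\O\big(2\zeta w-|\nabla(\zeta w)|^2\big)\,dx=T(\O)-\int_\O(1-\zeta)^2w\,dx-\int_\O w^2|\nabla\zeta|^2\,dx\,.
\ee
Since $w$ is not an eigenfunction,
\be\label{strict}
\lambda(\O)\int_\O w^2\,dx<\int_\O|\nabla w|^2\,dx=T(\O)\,.
\ee
By the Cauchy-Schwarz inequality this gives $F_1(\O)<1$. If $\O_i$ are the connected components of $\O$, then $\lambda(\O)=\min_i\lambda(\O_i)$ and
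\be\label{comp}
\lambda(\O)T(\O)\le\sum_i\lambda(\O_i)T(\O_i)=\sum_iF_1(\O_i)|\O_i|\,.
\ee

\begin{lemm}\label{topo}
Let $\O\in\A_N$.
\begin{itemize}
\item[(a)] Every component of $\O$ belongs to $\A_N$. If $F_1(\O)=\sigma_N$, then every component has $F_1=\sigma_N$.
\item[(b)] There are smooth bounded sets $\O_n\in\A_N$, contained in $\O$, such that every compact subset of $\O$ lies in $\O_n$ for large $n$. They can be taken connected if $\O$ is connected. Their measures, first eigenvalues and torsional rigidities converge to those of $\O$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $K=\SS^2\setminus\O$, and let $U\subset\O$ be open. A component of $\SS^2\setminus U$ which meets $K$ contains a whole component of $K$. Hence $U$ has at most $N$ holes provided that every component of $\SS^2\setminus U$ meets $K$.

This is the case if $U$ is a component of $\O$, because every component of $\SS^2\setminus U$ meets $\partial U\subset K$. The rest of (a) follows from~\eqref{comp}.

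For (b), take an exhaustion of $\O$ by smooth, relatively compact open sets, connected if $\O$ is. Add to each of them those of its holes which are contained in $\O$. The resulting sets satisfy the condition above. Convergence follows from the density of $C_c^\infty(\O)$ in $H^1_0(\O)$.
\end{proof}

The effect of a small hole is classical (see Ozawa~\cite{oz}). We give a proof because we need it for irregular sets, and we will reuse the argument in Section~\ref{sthin}.

\begin{lemm}\label{hole}
Let $\O\subset\R^2$ be open and connected with finite measure, and let $0\in\O$. Let $u>0$ be its first eigenfunction, normalised in $L^2$, and put $\gamma=2\pi/\log(1/r)$. Then, as $r\to0$,
\[
\lambda(\O\setminus\overline{B_r})\ge\lambda(\O)+\gamma\,u(0)^2+o(\gamma)\,,\qquad
T(\O\setminus\overline{B_r})\ge T(\O)-\gamma\,w_\O(0)^2+o(\gamma)\,.
\]
\end{lemm}

\begin{proof}
Fix $\rho$ with $\overline{B_\rho}\subset\O$. Let $\zeta$ be $0$ in $B_r$, be $1$ outside $B_\rho$, and be given by
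\be\label{zeta}
\zeta(x)=\frac{\log(|x|/r)}{\log(\rho/r)}\qquad\hbox{for }r\le|x|\le\rho\,.
\ee
Then $\int(1-\zeta)^2\,dx=O(\gamma^2)$, and the measures $\gamma^{-1}|\nabla\zeta|^2dx$ converge to the Dirac mass at $0$. The second inequality follows from~\eqref{vart} and~\eqref{cut}.

Let $\varphi_r\ge0$ be a normalised first eigenfunction of $\O\setminus\overline{B_r}$, with eigenvalue $\lambda_r$. The test function $\zeta u$ shows that $\lambda_r\to\lambda(\O)$. As $\lambda(\O)$ is simple and isolated, $\varphi_r\to u$ in $H^1$. Therefore the mean $m_r$ of $f=\varphi_r/u$ over $\partial B_\rho$ tends to $1$. For $\varphi\in C_c^\infty(\O)$ we have
\[
\int_\O\big(|\nabla\varphi|^2-\lambda(\O)\varphi^2\big)\,dx=\int_\O u^2|\nabla(\varphi/u)|^2\,dx\,.
\]
By density, and since $f$ vanishes in $B_r$,
\[
\lambda_r-\lambda(\O)\ge\int_{B_\rho}u^2|\nabla f|^2\,dx\ge\Big(\inf_{B_\rho}u^2\Big)\frac{2\pi m_r^2}{\log(\rho/r)}\,.
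\]
Divide by $\gamma$, let $r\to0$, and then let $\rho\to0$.
\end{proof}

Finally, we need an elementary property of the function
\be\label{alpha}
\alpha(\theta)=\frac{\pi^2}{6}\big(\theta-\sin\theta\cos\theta\big)-\frac23\,\theta^3\,.
\ee
It is odd, it vanishes at $\pi/2$, and
\be\label{intalpha}
2\pi\int_0^{\pi/2}\alpha(\theta)\,d\theta=2\pi\Big(\frac{\pi^4}{96}-\frac{\pi^2}{12}\Big)=b\,.
\ee

\begin{lemm}\label{trig}
For $0<\theta<\pi/2$ we have $\alpha(\theta)>0$ and
\[
P(\theta):=\alpha(\theta)\sin\theta\cos\theta-\cos^2\theta\,(\sin\theta-\theta\cos\theta)^2>0\,.
\]
\end{lemm}

\begin{proof}
Put $\tau=4\theta^2/\pi^2$. The function $\tau\mapsto\prod_{n\ge2}(1-\tau/n^2)$ is convex on $[0,1]$, being a product of positive, decreasing, affine functions. Its values at the endpoints are $1$ and $1/2$. Euler's products for the sine and the cosine therefore give
\[
\sin\theta\cos\theta\le\theta(1-\tau)\Big(1-\frac\tau2\Big)\,,\qquad\cos\theta\le1-\tau\,.
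\]
Inserting the first bound in~\eqref{alpha}, and then using the second, we get
\[
\alpha(\theta)\ge\frac{\theta^3}{3}(1-\tau)\ge\frac{\theta^3}3\cos\theta\,.
\]
The positive number $y=\sin\theta-\theta\cos\theta=\int_0^\theta t\sin t\,dt$ is less than both $\theta^3/3$ and $\sin\theta$. Hence $y^2\cos^2\theta<\alpha(\theta)\sin\theta\cos\theta$.
\end{proof}

\section{Finitely connected domains\label{sfinite}}

Let $\O\subset\R^2$ be connected with $\lambda(\O)=1$, and let $u>0$ be a first eigenfunction. We define
\[
W=-\frac{\nabla u}{u}\,,\qquad\theta=\arctan|W|\,,\qquad\nu=\frac{W}{|W|}\,,\qquad\kappa=\dive\nu\,.
\]
Thus $\kappa$ is the curvature of the level lines of $u$. The last two quantities are defined outside the critical set of $u$, which has measure zero because $u$ is analytic. In the strip $\{|x_2|<\pi/2\}$, where $u=\cos x_2$, one has $\theta=|x_2|$, and the torsion function is $\pi^2/8-\theta^2/2$. We compare $w_\O$ with this expression.

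\begin{prop}\label{smooth}
Let $\O\subset\R^2$ be smooth, bounded and connected, with exactly $N$ holes and with $\lambda(\O)=1$. Then
\be\label{rem}
T(\O)+\int_\O P(\theta)\kappa^2\,dx\le\frac{\pi^2}{12}|\O|+b\,(N-1)\,.
\ee
\end{prop}

\begin{proof}
We write $w=w_\O$, $s=\sin\theta$ and $c=\cos\theta$.

\step{I}{The derivatives of $W$.}
The equation $-\Delta u=u$ gives $\dive W=1+|W|^2$. Since $\dive W=\partial_\nu|W|+\kappa|W|$, we obtain
\be\label{dtheta}
\partial_\nu\theta=c^2\,\partial_\nu|W|=1-\kappa sc\,.
\ee
The matrix $DW=-D^2\log u$ is symmetric. In the orthonormal frame $(\nu,\nu^\perp)$ its diagonal entries are $\partial_\nu|W|$ and $\kappa|W|$. Its determinant is at most their product, so
\be\label{det}
\frac{c^2}{|W|}\det DW\le\kappa\,(1-\kappa sc)\,.
\ee

\step{II}{The topological identity.}
For $z\in\R^2$ let
\[
\omega(z)=\frac{\alpha(\arctan|z|)}{|z|(1+|z|^2)}\,,\qquad\omega(0)=0\,.
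\]
This function is continuous, it is $O(|z|^{-4})$ at infinity, and $\int_{\R^2}\omega\,dz=b$ by~\eqref{intalpha}. By Hopf's lemma, $-\nabla u$ is a positive multiple of the outer normal on $\partial\O$. Hence $W:\O\to\R^2$ is proper, and by the Poincar\'e-Hopf theorem its degree is the Euler characteristic $1-N$. Consequently
\[
\int_\O\phi(W)\det DW\,dx=(1-N)\int_{\R^2}\phi\,dz\qquad\hbox{for every }\phi\in C_c(\R^2)\,.
\]
Near the boundary $|W|$ is comparable with $1/u$ and $|DW|=O(u^{-2})$, so $\omega(W)\det DW$ is bounded. By dominated convergence,
\be\label{degree}
\int_\O\omega(W)\det DW\,dx=b\,(1-N)\,.
\ee

\step{III}{A vector field.}
We regard
\[
\delta=w-\frac{\pi^2}{8}+\frac{\theta^2}{2}\,,\qquad
H=\frac23\,\theta^3-\frac{\pi^2}{6}\,\theta-2\theta\delta-\delta^2\tan\theta
\]
as functions of the two variables $(w,\theta)$, and we set $Y=H\nu=(H/\tan\theta)W$. As $H$ is odd and analytic in $\theta$, the quotient $H/\tan\theta$ is a smooth function of $w$ and $|W|^2$. So $Y$ is smooth in $\O$, including at the critical points of $u$.

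Near $\partial\O$, both $\nu$ and $\theta=\pi/2-\arctan(u/|\nabla u|)$ are smooth up to the boundary. On $\partial\O$ we have $\theta=\pi/2$ and $\delta=0$. Thus $\delta^2\tan\theta=|\nabla u|\,\delta\,(\delta/u)$ is smooth up to the boundary as well, and $H=0$ on $\partial\O$. Therefore
\be\label{div}
\int_\O\dive Y\,dx=0\,.
\ee

\step{IV}{The pointwise inequality.}
The partial derivatives of $H$ are
\[
H_w=-2(\theta+\delta\tan\theta)\,,\qquad
H_\theta=-\frac{\pi^2}{6}-2\delta(1+\theta\tan\theta)-\frac{\delta^2}{c^2}\,.
\]
Using $2w=\pi^2/4-\theta^2+2\delta$, we find
\be\label{alg}
2w+\frac{H_w^2}{4}+H_\theta=\frac{\pi^2}{12}-\delta^2\,,\qquad
H-sc\,H_\theta=-\alpha(\theta)+2\delta c\,(s-\theta c)\,.
\ee
By~\eqref{dtheta},
\[
\dive Y=H_w\,\partial_\nu w+H_\theta+\kappa\,(H-sc\,H_\theta)\,.
\]
Moreover $H_w\,\partial_\nu w-|\nabla w|^2\le H_w^2/4$. Since $\alpha(\theta)\ge0$, inequality~\eqref{det} gives $\omega(W)\det DW\le\alpha(\theta)\kappa(1-\kappa sc)$. Adding these relations and using~\eqref{alg}, the terms $\pm\alpha(\theta)\kappa$ cancel. Almost everywhere in $\O$ we get
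\[\begin{split}
2w-|\nabla w|^2+\dive Y+\omega(W)\det DW
&\le\frac{\pi^2}{12}-\delta^2+2c\,(s-\theta c)\,\delta\kappa-\alpha(\theta)\,sc\,\kappa^2\\
&\le\frac{\pi^2}{12}-P(\theta)\kappa^2\,.
\end{split}\]
Integrating, and using~\eqref{degree} and~\eqref{div}, we obtain~\eqref{rem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euler}(i)]
By Lemma~\ref{topo}(b) we may suppose that $\O$ is smooth and bounded. It then has finitely many components $\O_i$, and their numbers of holes $N_i$ satisfy $\sum_iN_i\le N$. By~\eqref{comp}, Proposition~\ref{smooth}, Lemma~\ref{trig} and scaling,
\[
\lambda(\O)T(\O)\le\frac{\pi^2}{12}|\O|+b\sum_i\frac{N_i-1}{\lambda(\O_i)}\,.
\]
If $N\ge1$, the last sum is at most $\sum_i(N_i-1)_+/\lambda(\O)\le(N-1)/\lambda(\O)$. If $N=0$, all its terms are negative and one of them is $-1/\lambda(\O)$.
\end{proof}

\begin{prop}\label{few}
We have $\sigma_0=\sigma_1=\pi^2/12$, and neither supremum is attained.
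\end{prop}

\begin{proof}
The upper bound follows from~\eqref{ineq}, and long rectangles give the lower bound (see Theorem~2.2 in~\cite{bbp}).

Suppose that $\O\in\A_1$ has $F_1(\O)=\pi^2/12$. By Lemma~\ref{topo}(a) and scaling we may assume that $\O$ is connected and $\lambda(\O)=1$. We may also assume that no hole is a point, since filling such a hole does not change $H^1_0(\O)$. Take the connected sets $\O_n$ of Lemma~\ref{topo}(b), and dilate them, by factors tending to $1$, so that their first eigenvalue is $1$. Their normalised positive eigenfunctions converge to that of $\O$ in $L^2$, hence in $C^\infty_{\rm loc}(\O)$. By~\eqref{rem} and Fatou's lemma, $\kappa=0$ wherever $\nabla u\ne0$.

Every point of $\partial\O$ lies in a non-degenerate continuum of the complement, so it is regular for the Dirichlet problem. Hence $u$ is continuous on $\R^2$. It tends to zero at infinity, being a square integrable subsolution of $-\Delta u\le u$. By Sard's theorem some level set of $u$ contains a smooth closed curve on which $\nabla u\neq0$. The curvature of this curve cannot vanish identically, a contradiction.
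\end{proof}

\section{Thin rings\label{sthin}}

We now show that a strip can be improved locally. A small bulge increases the torsional rigidity but lowers the eigenvalue, as is well known for waveguides~\cite{bgrs}. A small hole on the axis restores the eigenvalue, and it costs slightly less torsional rigidity than the bulge has gained.

\begin{proof}[Proof of Theorem~\ref{euler}(ii)]
We construct a building block, and then join copies of it into a ring.

\step{I}{The block and its eigenvalue.}
Fix $\beta\in C_c^\infty(]1,2[)$ with $\beta\ge0$ and $\int\beta=1$. For small $\eps>0$ let $h=1+\eps\beta$, and
\[
D_\eps=\Big\{x\in\R^2\ :\ |x_1|<2,\ |x_2|<\frac\pi2h(x_1)\Big\}\,,\qquad D'_\eps=D_\eps\setminus\overline{B_r}\,,
\]
where $r$ is determined by
\[
\gamma=\frac{2\pi}{\log(1/r)}=\frac{21}{20}\,\pi\eps\,.
\]
Let $\mu_\eps$ and $\mu'_\eps$ be the first eigenvalues of $D_\eps$ and $D'_\eps$, with the Neumann condition on the sides $x_1=\pm2$ and the Dirichlet condition elsewhere.

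The substitution $x_2=h(x_1)t$ turns the Rayleigh quotient of $D_\eps$ into
\[
\bigg[\int_{D_0}\Big(\Big(\varphi_{x_1}-\frac{th'}{h}\varphi_t\Big)^2+\frac{\varphi_t^2}{h^2}\Big)h\,dx_1dt\bigg]\bigg[\int_{D_0}\varphi^2h\,dx_1dt\bigg]^{-1},
\]
whose coefficients are analytic in $\eps$. For $\eps=0$ the first eigenvalue is $1$. It is simple, with normalised eigenfunction $u_0=(2\pi)^{-1/2}\cos t$. Differentiating the quotient in $\eps$ at $\varphi=u_0$ gives
\[
\mu_\eps=1-\frac\eps2+O(\eps^2)\,.
\]
The second eigenvalue of $D_\eps$ stays away from $1$, and the normalised first eigenfunction $u_\eps$ converges to $u_0$ in $C^1(\overline{B_1})$.

We now argue as in Lemma~\ref{hole}. The test function $\zeta u_\eps$ gives $\mu'_\eps-\mu_\eps\to0$. By the uniform spectral gap, the normalised positive eigenfunction of $D'_\eps$ differs from $u_\eps$ by $o(1)$ in $H^1$. The last estimate in the proof of that lemma, with $u_\eps$ in place of $u$, then yields
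\be\label{mu}
\mu'_\eps\ge\mu_\eps+\frac{\gamma}{2\pi}+o(\gamma)=1+\frac{\eps}{40}+o(\eps)\,.
\ee

\step{II}{A test function on the block.}
Let $w_0(t)=\pi^2/8-t^2/2$. The integrals of $w_0$ and of $(w_0')^2$ over $]-\pi/2,\pi/2[$ are both $\pi^3/12$. So the function $v_0(x)=w_0(x_2/h(x_1))$ satisfies
\[
\int_{D_\eps}\big(2v_0-|\nabla v_0|^2\big)\,dx=\frac{\pi^3}{12}\int_{-2}^2\Big(2h-\frac1h\Big)dx_1+O(\eps^2)=\frac{\pi^3}{3}+\frac{\pi^3}{4}\eps+O(\eps^2)\,.
\]
Let $v=\zeta v_0$, with $\zeta$ as in~\eqref{zeta} and $\rho=1$. In $B_1$ we have $-\Delta v_0=1$. The computation leading to~\eqref{cut} therefore shows that replacing $v_0$ by $v$ lowers the integral by $\gamma\,w_0(0)^2+o(\gamma)$. Since $|D'_\eps|\le4\pi+\pi\eps$,
\be\label{gain}
\int_{D'_\eps}\big(2v-|\nabla v|^2\big)\,dx-\frac{\pi^2}{12}|D'_\eps|\ge\pi^3\Big(\frac16-\frac{21\pi^2}{1280}\Big)\eps+o(\eps)\,.
\ee
The bracket is positive, because $\pi^2<10$. We fix $\eps$ so small that $\mu'_\eps\ge1$, by~\eqref{mu}, and that the left-hand side of~\eqref{gain} is positive. We call this positive number $2g$.

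\step{III}{The ring.}
Place $N-1$ copies of $D'_\eps$ in a row, joined along their vertical sides. Parallel to this row place a rectangle of length $4(N-1)$ and width $\pi$, with its axis at distance $2R$ from the axis of the row. Connect the ends by two half annuli of radii $R\pm\pi/2$. For large $R$ this gives a domain $\O_R$ with $N$ holes, whose area is of order $R$.

On each half annulus, the substitution $\varphi=|x|^{-1/2}\psi$ in the radial part of the energy, with $|x|$ the distance from the centre, shows that the Rayleigh quotient is at least $1-(2R-\pi)^{-2}$. On all other pieces it is at least $1$. Hence
\[
\lambda(\O_R)\ge1-(2R-\pi)^{-2}\,.
\]
In~\eqref{vart} take $v$ on each block, and $w_0(t)$ on the other pieces, where $t$ is the signed distance from the middle line. These functions match on the interfaces. As $w_0$ is even, each of the other pieces contributes exactly $\pi^2/12$ times its area. Thus
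\[
T(\O_R)\ge\frac{\pi^2}{12}|\O_R|+2g(N-1)\,.
\]
The last two estimates give
\[
\liminf_{R\to\infty}\ \lambda(\O_R)\Big(\lambda(\O_R)T(\O_R)-\frac{\pi^2}{12}|\O_R|\Big)\ge2g(N-1)\,,
\]
while $\lambda(\O_R)|\O_R|\to\infty$. This proves the assertion.
\end{proof}

\section{Optimal domains\label{sopt}}

We use \v Sver\'ak's theorem~\cite{sv} in the following form (see also~\cite{bubu}). Let $U_n$ and $U$ be open subsets of a disc $D$. Suppose that $\overline D\setminus U_n\to\overline D\setminus U$ in the Hausdorff distance, and that the number of components of $\overline D\setminus U_n$ is bounded. Then $U_n$ $\gamma$-converges to $U$. In particular, every weak $H^1$ limit of functions $v_n\in H^1_0(U_n)$ lies in $H^1_0(U)$.

Our sets are not confined to a disc. We deal with this by a splitting argument, in the spirit of the concentration-compactness principle of~\cite{bu00}.

\begin{prop}\label{exist}
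Suppose that either $q>1$ and $N\ge0$, or $q=1$ and $N\ge2$. Then $F_q$ has a maximiser in $\A_N$.
\end{prop}

\begin{proof}
In the plane,
\be\label{fq}
F_q(\O)=F_1(\O)^q\big(\lambda(\O)|\O|\big)^{1-q}\,.
\ee
By the P\'olya and Faber-Krahn inequalities, $S=(\sup_{\A_N}F_q)^{1/q}$ is finite. With $p=2-1/q\ge1$ we have
\be\label{ts}
T(U)\le S|U|^p\qquad\hbox{for all $U\in\A_N$ with }\lambda(U)\ge1\,.
\ee
Let $(\O_n)$ be a maximising sequence with $\lambda(\O_n)=1$, and let $w_n=w_{\O_n}$.

\step{I}{The measures are bounded.}
For $q>1$ this follows from~\eqref{fq} and $F_1<1$. For $q=1$ and $N\ge2$, Theorem~\ref{euler}(ii) gives $\sigma_N>\pi^2/12$, and then~\eqref{ineq} gives
\[
\limsup_{n\to\infty}|\O_n|\le\frac{b\,(N-1)}{\sigma_N-\pi^2/12}\,.
\]
The Faber-Krahn inequality bounds $|\O_n|$ from below. Along a subsequence, $|\O_n|\to V\in\,]0,\infty[$ and $T(\O_n)\to SV^p$. By~\eqref{strict} the sequence $(w_n)$ is bounded in $H^1(\R^2)$.

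\step{II}{A non-empty limit.}
There are $m>0$ and points $x_n\in\O_n$ with $w_n(x_n)\ge T(\O_n)/|\O_n|\ge2m$. After translations, $x_n=0$. The function $w_n+|x|^2/4$ is subharmonic in $\R^2$, so the mean of $w_n$ over the disc of radius $\sqrt{8m}$ is at least $m$. Hence a subsequence of $(w_n)$ converges weakly in $H^1(\R^2)$, and strongly in $L^2_{\rm loc}$, to some $w\ne0$.

We may also assume that $K_n=\SS^2\setminus\O_n$ converges to a compact set $K$ in the Hausdorff distance of the sphere. Then $\infty\in K$. Since limits of continua are continua, $K$ has at most $N+1$ components. Let $\O=\SS^2\setminus K$.

Apply \v Sver\'ak's theorem to $\O_n\cap B_R$ in $D=B_{2R}$. The complements have at most $N+2$ components. It follows that $\phi w\in H^1_0(\O)$ for every $\phi\in C_c^\infty(\R^2)$. So $w\in H^1_0(\O)$, and $\O$ is non-empty.

Every compact subset of $\O$ lies in $\O_n$ for large $n$. Therefore $\lambda(\O)\ge1$, $-\Delta w=1$ in $\O$, and
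\be\label{fatou}
|\O\cap B_R|\le\liminf_{n\to\infty}|\O_n\cap B_R|\qquad\hbox{for every }R\,.
\ee
In particular $|\O|\le V$, $\O\in\A_N$ and $w=w_\O$.

\step{III}{The limit is optimal.}
Let $\pi R^2>\sup_n|\O_n|$. Then $\overline{B_R}$ meets $K_n$, so removing it creates no new hole. Thus $\O_n\setminus\overline{B_R}$ is either empty, or a set in $\A_N$ with first eigenvalue at least $1$. Choose $\zeta$ with values in $[0,1]$, equal to $0$ in $B_R$ and to $1$ outside $B_{2R}$, and with $|\nabla\zeta|\le1/R$. By~\eqref{vart}, \eqref{cut}, \eqref{strict} and~\eqref{ts},
\[
T(\O_n)-\int_{B_{2R}}w_n\,dx-\frac{T(\O_n)}{R^2}\le S\big(|\O_n|-|\O_n\cap B_R|\big)^p\,.
\]
Let $n\to\infty$, using~\eqref{fatou}, and then let $R\to\infty$. We get
\[
T(\O)\ge SV^p-S\big(V-|\O|\big)^p\ge S|\O|^p\,.
\]
Since $\lambda(\O)\ge1$, this implies $F_q(\O)\ge S^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
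The statements on existence and non-existence are Propositions~\ref{exist} and~\ref{few}. Theorem~\ref{euler}(ii) gives $\sigma_1<\sigma_2$. For $N\ge2$ the supremum is attained, so $\sigma_N<1$.

Next we show that $\sigma_N<\sigma_{N+1}$ for $N\ge2$. By Lemma~\ref{topo}(a) there is a connected maximiser $\O$ in $\A_N$. Let $u$ be its normalised first eigenfunction. By~\eqref{strict},
\[
\int_\O\Big(\frac{u^2}{\lambda(\O)}-\frac{w_\O^2}{T(\O)}\Big)\,dx>0\,,
\]
so the integrand is positive at some point, which we take as the origin. Lemma~\ref{hole} gives $F_1(\O\setminus\overline{B_r})>F_1(\O)$ for small $r$, and $\O\setminus\overline{B_r}\in\A_{N+1}$.

It follows that a maximiser in $\A_N$ does not belong to $\A_{N-1}$. Hence it has exactly $N$ holes. None of them is a point, since such a hole could be filled without changing $F_1$.

Suppose that a maximiser $\O$ has two components $\O_1$ and $\O_2$. Both are maximisers, so $\SS^2\setminus\O_1$ has $N$ components which do not contain $\O_2$. If $C$ is one of them, then $C\cup\O_1$ is connected and misses $\O_2$. So $C$ lies in the component of $\SS^2\setminus\O_2$ which contains $\O_1$, and it is disjoint from the other $N$ components of $\SS^2\setminus\O_2$. We have found $2N$ disjoint sets, each of which contains a component of $\SS^2\setminus\O$, as in the proof of Lemma~\ref{topo}. This is impossible, because $2N>N+1$.

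Finally, every open set of finite measure is exhausted by smooth bounded sets, and each of these has finitely many holes. Hence $\lim_N\sigma_N$ is the supremum of $F_1$ over all planar open sets, which is $1$ by~\cite{bfnt}.
\end{proof}

\section{Star-shaped domains\label{sstar}}

For $d\ge3$ a ball can be perforated by thin radial needles and remain star-shaped. We adapt to this situation the homogenisation argument in the Appendix of~\cite{bbp}. Let $\Sigma$ be the unit sphere of $\R^d$, with its measure normalised to $1$. For an open set $G\subset\Sigma$, let $\lambda_\Sigma(G)$ be its first Dirichlet eigenvalue.

We use the following density theorem of Dal Maso and Mosco~\cite{dmm}, in the version for variable coefficients in~\cite{dmma}. Let $G\subset\Sigma$ be open and not dense, let $d-1\ge2$, and let $c>0$. Then there are open sets $G^n\subset G$ whose Dirichlet energies $\Gamma$-converge in $L^2$ to the functional $\int(|\nabla\psi|^2+c\psi^2)$ on $H^1_0(G)$. A stereographic projection reduces this to the Euclidean statement, for a uniformly elliptic operator on a bounded set.

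\begin{lemm}\label{nest}
Let $d\ge3$, $0<\Lambda_0<\dots<\Lambda_{m-1}$ and $\eta>0$. There are open sets $G_0\supset\dots\supset G_{m-1}$ in $\Sigma$, and functions $\psi_j\in H^1_0(G_j)$, such that
\[
\lambda_\Sigma(G_j)\ge\Lambda_j-\eta\,,\qquad\int_\Sigma|\nabla\psi_j|^2\le\Lambda_j+\eta\,,\qquad\|\psi_j-1\|_{L^2(\Sigma)}\le\eta\,.
\]
\end{lemm}

\begin{proof}
Points of $\Sigma$ have zero capacity. So the three conditions hold for $j=-1$, with $\Lambda_{-1}=0$ and with an arbitrarily small error, if $G_{-1}$ is the complement of a small closed cap.

Given $G_{j-1}$ and $\psi_{j-1}$, apply the density theorem with $c=\Lambda_j-\Lambda_{j-1}$. Then $\lambda_\Sigma(G^n)\to\lambda_\Sigma(G_{j-1})+c$. There are also $\psi^n\in H^1_0(G^n)$ converging to $\psi_{j-1}$ in $L^2$, with
\[
\int_\Sigma|\nabla\psi^n|^2\to\int_\Sigma\big(|\nabla\psi_{j-1}|^2+c\psi_{j-1}^2\big)\,.
\]
Take $G_j=G^n$ and $\psi_j=\psi^n$ with $n$ large. At each of the $m$ steps the error is multiplied by at most a constant depending on $\Lambda_{m-1}$, so it is enough to start with a small error.
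\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
Planar star-shaped sets belong to $\A_0$ and include the rectangles. So the case $d=2$ follows from Proposition~\ref{few}.

Let $d\ge3$. Fix an integer $m\ge2$, and let $\Lambda$ be so large that $r_0=(d-2)/(2\sqrt\Lambda)<1/m$. Put $r_j=j/m$ for $1\le j\le m$, and apply Lemma~\ref{nest} with $\Lambda_j=\Lambda r_{j+1}^2$. The set
\[
\O=B_1\setminus\bigcup_{j=0}^{m-1}\big\{r\xi\ :\ r\ge r_j,\ \xi\in\Sigma\setminus G_j\big\}
\]
is open and star-shaped with respect to the origin. Its spherical section at a radius $r\in[r_j,r_{j+1}[$ is $rG_j$.

Let $\varphi\in C_c^\infty(\O)$. By Hardy's inequality,
\[
\int|\partial_r\varphi|^2\,dx\ge\frac{(d-2)^2}{4}\int\frac{\varphi^2}{|x|^2}\,dx\ge\Lambda\int_{B_{r_0}}\varphi^2\,dx\,.
\]
In the $j$-th shell, the tangential part of the energy is at least $(\Lambda_j-\eta)r_{j+1}^{-2}$ times the integral of $\varphi^2$. Hence $\lambda(\O)\ge\Lambda-\eta m^2$.

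For $1\le j\le m-1$ choose $\chi_j\in C_c^\infty(]r_j,r_{j+1}[)$ with values in $[0,1]$, and take in~\eqref{vart}
\[
v(r\xi)=\frac1\Lambda\sum_{j=1}^{m-1}\chi_j(r)\psi_j(\xi)\,.
\]
Let $\sigma$ be the supremum in the statement. Using $|\O|\le|B_1|$ and letting $\eta\to0$, we obtain
\[
\sigma\ge d\sum_{j=1}^{m-1}\int_{r_j}^{r_{j+1}}\Big(2\chi_j-\frac{r_{j+1}^2}{r_j^2}\chi_j^2-\frac{(\chi_j')^2}{\Lambda}\Big)r^{d-1}\,dr\,.
\]
Let $\Lambda\to\infty$, and then let each $\chi_j$ increase to $1$. This gives
\[
\sigma\ge\sum_{j=1}^{m-1}\Big(2-\Big(1+\frac1j\Big)^2\Big)\big(r_{j+1}^d-r_j^d\big)\,.
\]
The right-hand side tends to $1$ as $m\to\infty$, and $\sigma\le1$ by P\'olya's inequality.
\end{proof}

Table~\ref{tab} places these results beside the two known cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
Class of domains & $\sup F_1$ & Attained\\
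\hline
Convex, $d\ge2$ (see~\cite{deng,zz}) & $\pi^2/12$ & no\\
\hline
Star-shaped, or at most one hole, $d=2$ & $\pi^2/12$ & no\\
\hline
At most $N$ holes, $N\ge2$, $d=2$ & $\pi^2/12<\sigma_N<1$ & yes\\
\hline
Star-shaped, $d\ge3$ & $1$ & no\\
\hline
All open sets, $d\ge2$ (see~\cite{bfnt}) & $1$ & no\\
\hline
\end{tabular}
\medskip\caption{The supremum of the P\'olya functional.}\label{tab}
\end{table}

\section{Further remarks and open questions\label{sconc}}

The results above answer the questions on the supremum in Problem~4 of~\cite{bbp}. They do not settle Problems~1--3 of that paper, which concern arbitrary open sets. For those we refer to~\cite{bbg,blnp}. Some questions with a bounded number of holes are also left open here.

\bigskip

{\bf Problem 1. }We have determined neither the value of $\sigma_2$ nor the shape of a maximiser. Are the maximisers bounded and smooth?

\bigskip

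{\bf Problem 2. }We do not claim that $b$ is optimal in~\eqref{ineq}. For $N=0$ the disc shows that the best constant is at most
\[
\frac{\pi^3j_0^2}{12}-\frac{\pi j_0^4}{8}=1.80\dots,
\]
where $j_0$ is the first positive zero of $J_0$. Is the disc extremal?

\bigskip

{\bf Problem 3. }By~\cite{blnp} the disc maximises $F_q$ among all planar sets when $q$ is large. For $q>1$ close to $1$ it is not optimal even in $\A_0$, because its value of $F_1$ is $j_0^2/8<\pi^2/12$. What is the least $q$ for which the disc is optimal in $\A_0$, and how do the maximisers of Proposition~\ref{exist} degenerate as $q\downarrow1$?

\end{document}
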